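\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\cp[1]{\,{\scriptstyle\#}_{#1}\,}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cl[1]{\mathrm{cl}\{#1\}}
\newcommand\celto{\Rightarrow}
\newcommand\incl{\hookrightarrow}
\newcommand\submol{\sqsubseteq}
\newcommand\compos[1]{\langle#1\rangle}
\newcommand\undl[1]{\underline{#1}}
\newcommand\skel[1]{\sigma_{\leq #1}}
\newcommand\coskel[1]{\tau_{\leq #1}}
\newcommand\C{\mathcal{C}}
\newcommand\atom{{\odot}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\Ex{Ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
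\newtheorem*{main}{Theorem (Simpson's homotopy hypothesis)}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setlist{leftmargin=28pt,itemsep=0pt,topsep=1ex}

\title{Loops in diagrammatic sets\\ and Simpson's homotopy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hadzihasanovic's theorem that Kan diagrammatic sets, over any convenient class of molecules, satisfy Simpson's homotopy hypothesis. First, we identify their globular homotopy groups with simplicial ones by an induction along the path fibration. Then we show that horns are contractible by mapping a punctured molecule onto the boundary of a globe. The proof needs no closure properties of equivalences, no piecewise linear topology, and no model structure on diagrammatic sets.
\end{abstract}

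\section*{Introduction}

Kapranov and Voevodsky introduced diagrammatic sets as a halfway point between spaces and strict $\omega$-groupoids \cite{KV91}. Simpson showed that the whole journey is impossible: no realisation of strict $3$-groupoids both respects homotopy groups and reaches every $3$-type \cite{Sim98}. In 2020, Hadzihasanovic rebuilt diagrammatic sets on Steiner's directed complexes and proved that they pass the test which strict groupoids fail \cite{Had20}. The purpose of this article is to give a simpler proof of that theorem, in its original generality.

\subsection*{Homotopy hypothesis}

A diagrammatic set $X$ is a presheaf on a category of cell shapes, called \emph{atoms}, which depends on a \emph{convenient class} $\C$. Among the atoms are the simplices, so $X$ restricts to a simplicial set $X_\Delta$, and we let $RX \eqdef |X_\Delta|$. Among them are also the globes, which are used to define the homotopy groups of $X$ when $X$ is \emph{Kan}. In the other direction, a space $Y$ has a singular diagrammatic set $SY$.

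\begin{main}
Let $\C$ be a convenient class, $X$ a Kan diagrammatic set with a $0$-cell $v$, and $Y$ a space.
\begin{enumerate}[label=(\alph*)]
\item There are a natural bijection $\pi_0(X) \cong \pi_0(RX)$ and natural isomorphisms of groups $\pi_n(X,v) \cong \pi_n(RX,v)$ for $n > 0$.
\item $SY$ is Kan, and a natural span of weak equivalences connects $Y$ to $RSY$.
\item The coskeleta of $X$ form a functorial Postnikov tower: $\coskel{n+1}X$ is Kan, its homotopy groups vanish above degree $n$, and $X \to \coskel{n+1}X$ induces isomorphisms on $\pi_k$ for $k \leq n$.
\end{enumerate}
\end{main}

The difficulty lies in two places. For (a), one must trade a simplex with constant boundary for a globe. In \cite{Had20}, this is done by constructing two doubly indexed families of molecules, with retractions, that extract a globe from a simplex. The group structure on $\pi_n(X,v)$ is obtained beforehand from a coinductive theory of equivalences. We lower $n$ instead. The cone on a horn, together with its base, is again a horn, so $X$ has a path fibration. The comparison map commutes with the connecting map of this fibration, and in degree $0$ there is nothing to compare. The group axioms then come for free, by transport along a bijection.

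For (b), one must fill horns in $SY$. In \cite{Had20}, this rests on showing that molecules with spherical boundary are balls, by a layer decomposition and theorems of piecewise linear topology. We prove only that horns are contractible, by an induction on the definition of a molecule.

\subsection*{Related work}

The statement, the definitions, and the comparison map are those of \cite{Had20}. So are three short arguments, which we give in full: Proposition~\ref{prop:eqv}, the use of $\Ex$ in Theorem~\ref{thm:b}, and the classical treatment of coskeleta. Fibrations of diagrammatic sets appear in the earlier version \cite{Had19}.

Induction along the path fibration is the classical way to show that two theories of homotopy groups agree; see Hu's axiomatic treatment \cite{Hu56}, and \cite{CK23} for loop objects in the cubical setting. Our path object is the analogue of the simplicial one given by d\'ecalage \cite{Stv12}. Maps from oriented simplices to suspensions, like those of Section~\ref{sec:folding}, are familiar from the theory of complicial sets \cite{OR23}.

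Chanavat and Hadzihasanovic have since obtained Quillen equivalences with simplicial sets, by means of Cisinski's theory of test categories \cite{CH24a,CH24b}. This is a stronger conclusion, for a different category: they keep only the \emph{cartesian} maps of atoms, so as to have the Eilenberg--Zilber property, which fails for the category of \cite{Had20}. In the monograph underlying their work, the topology of molecules is again treated by piecewise linear methods \cite[Proposition 10.3.2]{Had24}. Henry has proved a homotopy hypothesis for regular polygraphs, which have no degeneracies \cite{Hen18}. We use none of these results.

\subsection*{Structure of the article}

Section~\ref{sec:setting} recalls the setting, and Section~\ref{sec:folding} folds simplices onto globes. Part (a) is proved in Section~\ref{sec:groups}, and parts (b) and (c) in Section~\ref{sec:realisation}.

We take for granted that the objects in the statement are well defined, that is, that pastings, rewrites, and joins of molecules make sense; see \cite{Ste93,Had24}. Beyond this, the external inputs are Steiner's boundary laws (\S\ref{par:steiner}), textbook facts on Kan complexes (\S\ref{par:simplicial}), and three standard facts on posets (\S\ref{par:posets}).

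\section{Diagrammatic sets} \label{sec:setting}

We write $f;g$ for $f$ followed by $g$. The letters $\alpha,\beta$ denote signs.

\subsection{Shapes}

\begin{dfn}[Boundaries and maps]
An \emph{oriented graded poset} is a finite graded poset with a sign attached to each covering pair. A subset is \emph{closed} if it is downward closed, and $\cl{x}$ is the lower set of $x$. For a closed subset $U$, let $\skel{j}U$ consist of its elements of dimension at most $j$, and let $\Delta_j^\alpha U$ consist of those $j$-dimensional elements all of whose covers in $U$ have sign $\alpha$. The \emph{boundary} $\bd{j}{\alpha}U$ is the closure of $\Delta_j^\alpha U$, together with the elements of $U$ that lie below no element of $U$ of dimension greater than $j$. We put $\bd{j}{}U \eqdef \bd{j}{-}U \cup \bd{j}{+}U$ and $\bd{-1}{}U \eqdef \emptyset$, and omit $j$ when it is $\dim U - 1$.

A \emph{map} is a function $f$ with $f(\bd{j}{\alpha}\cl{x}) = \bd{j}{\alpha}\cl{f(x)}$ for all $x,j,\alpha$. Taking $j$ large gives $f(\cl{x}) = \cl{f(x)}$, and then $j = \dim x$ gives $\dim f(x) \leq \dim x$.
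\end{dfn}

\begin{dfn}[Molecules]
If $U \cap V = \bd{k}{+}U = \bd{k}{-}V$, the union of $U$ and $V$ is written $U \cp{k} V$. An \emph{atom} is a closed subset with a greatest element. A \emph{molecule} is an atom, or a union $U \cp{k} V$ of two smaller molecules. The \emph{submolecule} order $\submol$ is generated by $U, V \submol U \cp{k} V$.

A \emph{directed complex} is an oriented graded poset in which, for each atom $U$ of dimension $n > 0$, the $\bd{}{\beta}U$ are molecules, and $\bd{}{\alpha}\bd{}{\beta}U = \bd{n-2}{\alpha}U$ if $n > 1$. A molecule $U$ is \emph{round}, or has \emph{spherical boundary}, if for all $j < \dim U$ the $\bd{j}{\alpha}U$ have dimension $j$ and
\[
\bd{j}{-}U \cap \bd{j}{+}U = \bd{j-1}{}U.
\]
From now on all directed complexes are \emph{regular}, which means that their atoms are round.
\end{dfn}

\begin{dfn}[Boundary laws] \label{par:steiner}
By \cite[Proposition 2.9]{Ste93}, the boundaries of a molecule in a directed complex are molecules, $\bd{j}{\alpha}\bd{k}{\beta}U = \bd{j}{\alpha}U$ for $j < k$, and
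\[
\bd{j}{\alpha}(U \cp{k} V) =
\begin{cases}
\bd{j}{\alpha}U = \bd{j}{\alpha}V & \text{if } j < k, \\
\bd{k}{-}U & \text{if } (j,\alpha) = (k,-), \\
\bd{k}{+}V & \text{if } (j,\alpha) = (k,+), \\
\bd{j}{\alpha}U \cp{k} \bd{j}{\alpha}V & \text{if } j > k.
\end{cases}
\]
\end{dfn}

\begin{dfn}[Constructions]
Molecules of the same dimension are \emph{parallel} if their input boundaries $\bd{}{-}$ are isomorphic and their output boundaries $\bd{}{+}$ are isomorphic. If $U$ and $V$ are round and parallel, the atom $U \celto V$ is obtained by gluing them along their boundaries and adding a greatest element with input $U$ and output $V$. For round $U$ of positive dimension, $\compos{U}$ denotes $\bd{}{-}U \celto \bd{}{+}U$.

If $U$ and $V$ have the same dimension and $\bd{}{-\alpha}U$ is identified with a submolecule of $\bd{}{\alpha}V$, gluing along it gives their \emph{pasting along a submolecule}, written $U \cup V$.

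The \emph{cone} $U \star 1$ is the join of $U$ with the point $1$. It consists of $U$, an apex $\infty$, and an element $y \star 1$ for each $y \in U$. This element covers $y$ with sign $(-)^{\dim y + 1}$. It covers $y' \star 1$ with the sign with which $y$ covers $y'$, and it covers $\infty$ with sign $+$ when $\dim y = 0$.
\end{dfn}

\begin{dfn}[Convenient class]
We fix a convenient class $\C$ in the sense of \cite[Section 3.2]{Had20}; an example is the class of all round molecules. We only use the following part of the definition. The class $\C$ consists of round molecules, contains $1$, and is closed under isomorphisms, under taking the boundaries $\bd{}{\alpha}U$ and the atoms of its members, and under the constructions $U \celto V$, $U \cup V$, and $U \star 1$.

In particular, $\C$ contains the \emph{globes} and the \emph{simplices},
\[
O^0 = \Delta^0 \eqdef 1, \qquad O^{n+1} \eqdef O^n \celto O^n, \qquad \Delta^{n+1} \eqdef \Delta^n \star 1.
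\]
The poset $\partial O^n$ has two elements $\undl{j}^-, \undl{j}^+$ in each dimension $j < n$, with $\undl{j}^\alpha < \undl{k}^\beta$ exactly when $j < k$. The poset $\Delta^n$ consists of the non-empty subsets of $\{0,\ldots,n\}$, and the usual cofaces $d^i$ and codegeneracies $s^i$ act on it by direct image.
\end{dfn}

\subsection{Kan diagrammatic sets}

\begin{dfn}[Diagrammatic set] \label{par:dgmset}
Let $\atom$ be the category of atoms in $\C$ and maps. A \emph{diagrammatic set} $X$ is a presheaf on $\atom$, and $X_\Delta$ is its restriction to the simplex category.

A directed complex $A$ whose atoms are in $\C$ defines the presheaf of maps into $A$. The image of an atom under a map is an atom, so this presheaf is the colimit of the atoms of $A$. Hence a morphism $A \to X$ is a compatible family of morphisms on the atoms of $A$, and morphisms on closed subsets glue when they agree on the intersections. For closed $A \subseteq \Delta^n$, morphisms $A \to X$ are the same as morphisms from the corresponding simplicial subset to $X_\Delta$.

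A \emph{composable diagram} is a morphism $x\colon U \to X$ with $U \in \C$. It is a \emph{cell} if $U$ is an atom. We write $x\colon y \celto z$ when $x$ restricts to $y$ on $\bd{}{-}U$ and to $z$ on $\bd{}{+}U$, and we extend the words and notation for shapes to diagrams.
\end{dfn}

\begin{dfn}[Equivalence]
Let $x\colon U \to X$ be a composable diagram. A \emph{dividend} for $x$ is a composable diagram $x_0\colon U_0 \to X$ of the same dimension, with a submolecule inclusion $\bd{}{\alpha}U \incl \bd{}{\alpha}U_0$ along which $x$ and $x_0$ agree. A \emph{lax division} of $x_0$ by $x$ is a composable diagram $h\colon x \cup x' \celto x_0$, where $x'$ is composable and the pasting, along $\bd{}{-\alpha}x \submol \bd{}{\alpha}x'$, induces the given inclusion.

The \emph{equivalences} form the largest set $E$ of composable diagrams such that every dividend for a member of $E$ has a lax division in $E$. We write $x \simeq y$ if there is an equivalence $x \celto y$. A \emph{weak composite} of a composable diagram $x$ of shape $U$ is a cell $z$ of shape $\compos{U}$ with $x \simeq z$.
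\end{dfn}

\begin{dfn}[Horn]
A \emph{horn} $\Lambda \subseteq U$ of an atom $U \in \C$ is the result of deleting the greatest element and one element that it covers. We say that $X$ is \emph{Kan} if every morphism $\Lambda \to X$ extends to $U$. In that case $X_\Delta$ is a Kan complex.
\end{dfn}

\begin{prop} \label{prop:eqv}
Let $X$ be Kan. Every composable diagram of positive dimension is an equivalence and has a weak composite. Moreover, $x \simeq y$ if and only if there is a cell $x \celto y$.
\end{prop}
\begin{proof}
For the first claim, it is enough to find a lax division for every dividend $x_0\colon U_0 \to X$ for every $x\colon U \to X$. Let $n \eqdef \dim U$. By symmetry, we may take $\alpha = -$. Then $\bd{}{-}U_0 = K[\bd{}{-}U]$, where $K[-]$ is a sequence of operations $- \cp{k} A$ or $A \cp{k} -$ with $k < n-1$ and $\dim A < n$. These operations only involve the boundaries of dimension below $n-1$. So by \S\ref{par:steiner} they also apply to any $n$-dimensional $W \in \C$ that has $\bd{}{-}U$ or $\bd{}{+}U$ as one of its two boundaries, and $\bd{}{\beta}K[W] = K[\bd{}{\beta}W]$.

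Take $W \eqdef \bd{}{+}U \celto \bd{}{-}U$. The pasting $W \cup U_0 = K[W] \cp{n-1} U_0$ is in $\C$, hence so is the atom
\[
V \eqdef \compos{W \cup U_0} = \big(K[\bd{}{+}U] \celto \bd{}{+}U_0\big).
\]
The pasting $U \cup V = K[U] \cp{n-1} V$ is in $\C$ and parallel to $U_0$. Consider the horn of $(U \cup V) \celto U_0$ that omits the greatest element of $V$. It is the union of $K[U]$ and $U_0$. These meet in $K[\bd{}{-}U]$, because $K[U] \cap \bd{}{+}V = \bd{n-2}{}V \subseteq K[\bd{}{-}U]$ by roundness. So the horn consists of $U$ and $U_0$ glued along $\bd{}{-}U$. On it, $x$ and $x_0$ define a morphism, and a filler is a lax division.

Any $H \in \C$ of positive dimension is a horn of $H \celto \compos{H}$. Filling it connects a diagram of shape $H$ to a parallel cell. This gives weak composites, and replaces any equivalence $x \celto y$ with a cell $x \celto y$.
\end{proof}

\begin{dfn}[Homotopy groups]
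Let $X$ be Kan, with a $0$-cell $v$. We write $*$ for any morphism that is constant at the base point. An \emph{$n$-loop} is a cell $O^n \to X$ whose restriction to $\partial O^n$ is $*$; a $0$-loop is any $0$-cell. The set $\pi_n(X,v)$, written $\pi_0(X)$ if $n = 0$, is the set of $n$-loops modulo $\simeq$. For $n > 0$, the product $[x][y]$ is the class of a weak composite of $x \cp{n-1} y$.

We do not assume that $\simeq$ is an equivalence relation on loops, or that this product is well defined. Both facts are part of Theorem~\ref{thm:a}.
\end{dfn}

\section{Folding simplices} \label{sec:folding}

\begin{dfn}[Suspension]
The \emph{suspension} $\Sigma U$ has an element $\Sigma y$ for each $y \in U$, with the same covers and signs as in $U$, and two poles $\bot^-, \bot^+$. When $\dim y = 0$, the element $\Sigma y$ covers $\bot^\alpha$ with sign $\alpha$.

Let $V$ be an atom. Inspecting the covers of each element gives
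\[
\bd{0}{\alpha}\Sigma V = \{\bot^\alpha\}, \qquad \bd{0}{-}(V \star 1) = \bd{0}{-}V, \qquad \bd{0}{+}(V \star 1) = \{\infty\},
\]
and, for $j > 0$,
\[
\bd{j}{\alpha}\Sigma V = \Sigma\,\bd{j-1}{\alpha}V, \qquad
\bd{j}{\alpha}(V \star 1) = (\bd{j-1}{\alpha}V \star 1) \cup
\begin{cases} \bd{j}{\alpha}V & \text{if } \alpha = (-)^{j+1}, \\ \emptyset & \text{otherwise.} \end{cases}
\]
These formulas, applied to the atoms of $U$, show that $\Sigma$ and $- \star 1$ take maps to maps. They also show that
\[
q_U\colon U \star 1 \to \Sigma U, \qquad y \mapsto \bot^-, \quad \infty \mapsto \bot^+, \quad y \star 1 \mapsto \Sigma y
\]
is a map. It is evidently natural in $U$.
\end{dfn}

\begin{dfn}[Compositor]
Let $n > 0$. We have $O^n = \Sigma^{n-1}\Delta^1$, and the inclusions of its input and output are $\imath^- \eqdef \Sigma^{n-1}d^1$ and $\imath^+ \eqdef \Sigma^{n-1}d^0$. Similarly,
\[
\Phi^{n+1} \eqdef \Sigma^{n-1}\Delta^2 = \big(O^n \celto (O^n \cp{n-1} O^n)\big)
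\]
is an atom in $\C$. Its input is $\Sigma^{n-1}d^1$, and its first and second outputs are $\Sigma^{n-1}d^2$ and $\Sigma^{n-1}d^0$. Precomposing a loop $x$ with $\Sigma^{n-1}s^0$ or $\Sigma^{n-1}s^1$ gives a cell of shape $\Phi^{n+1}$; we will use the second,
\begin{equation} \label{eq:unitor}
\rho(x) \eqdef \Sigma^{n-1}s^1;x \colon\; x \celto x \cp{n-1} *.
\end{equation}
Precomposing with $\Sigma^n s^0\colon O^{n+1} \to O^n$ gives the \emph{unit} $x \celto x$.
\end{dfn}

\begin{dfn}[Folding]
For a map $f\colon \Delta^n \to U$, let $f^\sharp \eqdef (f \star 1);q_U\colon \Delta^{n+1} \to \Sigma U$. We define $a_n\colon \Delta^n \to O^n$ and $c_{n+1}\colon \Delta^{n+1} \to \Phi^{n+1}$ by
\[
a_0 \eqdef \id, \quad a_{n+1} \eqdef a_n^\sharp, \qquad c_2 \eqdef \id, \quad c_{n+2} \eqdef c_{n+1}^\sharp.
\]
\end{dfn}

\begin{lem} \label{lem:faces}
Let $n > 0$. Then
\[
d^0;a_n = a_{n-1};\imath^+, \qquad d^1;a_n = a_{n-1};\imath^-, \qquad d^i;c_{n+1} = a_n;\Sigma^{n-1}d^i \quad (i = 0,1,2).
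\]
All other faces of $a_n$ and of $c_{n+1}$ land in elements of dimension at most $n-2$.
\end{lem}
\begin{proof}
For $n = 1$, both $a_1$ and $c_2$ are identities. For the inductive step, apply $(-)^\sharp$. It satisfies $(f;g)^\sharp = f^\sharp;\Sigma g$ by naturality of $q$, and it raises the dimension of the image by one. Each face of $f^\sharp$ but the last is $d^i;f^\sharp = (d^i;f)^\sharp$. The last face is constant at $\bot^-$.
\end{proof}

\begin{rmk}
Write an element of $\Delta^n$ as a non-zero string of bits. For $n > 0$ and $b \neq 0^n$, the recursion reads $a_n(b0) = \undl{0}^-$, $a_n(0^n1) = \undl{0}^+$, and $a_n(b1) = \Sigma\,a_{n-1}(b)$. Unwinding it gives the formula for $a_n$ in \cite[Section 8.1]{Had20}, so the isomorphisms that we obtain below are the original ones.
\end{rmk}

\section{Combinatorial homotopy groups} \label{sec:groups}

\begin{dfn}[Kan complexes] \label{par:simplicial}
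We use the following facts; see \cite[Sections I.7, I.11, III.4]{GJ09} and, for the product, \cite[Tag 00VU]{Ker}. Paths are multiplied from left to right.
\begin{enumerate}[label=(K\arabic*)]
\item If $K$ is a pointed Kan complex, $\pi_n(K) \cong \pi_n(|K|)$ naturally, and its elements are represented by $n$-simplices with constant boundary. For such simplices, an $(n+1)$-simplex with faces $(y,x,*,\ldots,*)$ exhibits $[x] = [y]$. If $n > 0$, one with faces $(y,z,x,*,\ldots,*)$ exhibits $[z] = [x][y]$. \label{K1}
\item A pointed Kan fibration $p\colon E \to K$ with fibre $F$ has connecting maps $\delta\colon \pi_n(K) \to \pi_{n-1}(F)$ for $n > 0$. If $e$ is an $n$-simplex of $E$ with faces $(y,*,\ldots,*)$ and $y$ lies in $F$, then $\delta[p(e)] = [y]$. If $E$ is contractible, $\delta$ is injective. \label{K2}
\item The natural maps $K \to \Ex K$, for a simplicial set $K$, and $|\Sing Y| \to Y$, for a space $Y$, are weak equivalences. \label{K3}
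\end{enumerate}
\end{dfn}

\begin{dfn}[Paths and loops]
Let $(X,v)$ be a pointed Kan diagrammatic set. Define a diagrammatic set $PX$ by
\[
PX(U) \eqdef \{x\colon U \star 1 \to X \mid x \text{ is equal to } v \text{ on } \infty\},
\]
and let $p\colon PX \to X$ be restriction to $U$. Let $\Omega X$ be the fibre of $p$ over $v$. We point $PX$ and $\Omega X$ by $*\colon 1 \star 1 \to X$.
\end{dfn}

\begin{lem} \label{lem:path}
The morphism $p$ has the right lifting property against horns, so $\Omega X$ is Kan. Every morphism $\partial U \to PX$, for $U$ an atom in $\C$, extends to $U$.
\end{lem}
\begin{proof}
For closed $A \subseteq U$, a morphism $A \to PX$ is a morphism $A \star 1 \to X$ equal to $v$ on $\infty$. If $\Lambda$ is the horn of $U$ that omits $y$, then $(\Lambda \star 1) \cup U$ is the horn of $U \star 1$ that omits $y \star 1$. Likewise, $\partial U \star 1$ is the horn of $U \star 1$ that omits the greatest element of $U$. Both lifting problems are therefore horns in $X$.
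\end{proof}

In particular, $p_\Delta$ is a Kan fibration with fibre $(\Omega X)_\Delta$ and contractible total space.

\begin{prop} \label{prop:compare}
Let $(X,v)$ be a pointed Kan diagrammatic set and $n \geq 0$. For an $n$-loop $x$, let $\phi(x) \eqdef [a_n;x] \in \pi_n(X_\Delta,v)$. Then $\phi$ is surjective, and $\phi(x) = \phi(x')$ if and only if there is a cell $x \celto x'$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:faces}, $a_n;x$ has constant boundary. If $h\colon x \celto x'$ is a cell, then $a_{n+1};h$ has faces $(a_n;x',\, a_n;x,\, *,\ldots,*)$, so $\phi(x) = \phi(x')$.

We prove the remaining claims by induction on $n$, for all $(X,v)$ at once. For $n = 0$ they hold because $O^0 = \Delta^0$ and $O^1 = \Delta^1$. Let $n > 0$. By a \emph{lift} of an $n$-loop $x$ we mean a cell $e\colon * \celto y$ of shape $O^n$ in $PX$ with $p(e) = x$. Its \emph{end} $y$ is an $(n-1)$-loop in $\Omega X$. By Lemma~\ref{lem:path},
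\begin{itemize}
\item every $n$-loop in $X$ has a lift, since $\bd{}{-}O^n$ is a horn of $O^n$;
\item every $(n-1)$-loop $y$ in $\Omega X$ is the end of a lift of some $n$-loop, since the morphism $\partial O^n \to PX$ given by $*$ and $y$ extends to $O^n$.
\end{itemize}
If $e$ is a lift of $x$ with end $y$, then $a_n;e$ has faces $(a_{n-1};y,\, *,\ldots,*)$ by Lemma~\ref{lem:faces}. So \ref{K2} gives
\begin{equation} \label{eq:connect}
\delta\phi(x) = \phi(y).
\end{equation}

Let $\xi \in \pi_n(X_\Delta,v)$. By the inductive hypothesis for $\Omega X$, we have $\delta\xi = \phi(y)$ for some $y$. This $y$ is the end of a lift of some $x$. Then $\delta\xi = \delta\phi(x)$ by (\ref{eq:connect}), and $\xi = \phi(x)$ because $\delta$ is injective.

Now suppose $\phi(x) = \phi(x')$, and choose lifts $e$ and $e'$ with ends $y$ and $y'$. By (\ref{eq:connect}) and the inductive hypothesis, there is a cell $h\colon y' \celto y$ in $\Omega X$. The diagram $e' \cp{n-1} h$ is a horn of $\Phi^{n+1}$ in $PX$. It lies over $x' \cp{n-1} *$, which is filled by the cell $\rho(x')$ of (\ref{eq:unitor}). Lifting this filler gives a cell
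\[
e'' \celto e' \cp{n-1} h,
\]
where $e''$ is a lift of $x'$ with end $y$. So $e$ and $e''$ are parallel, and they define a morphism $\partial O^{n+1} \to PX$. It extends to a cell $e \celto e''$, whose image under $p$ is a cell $x \celto x'$.
\end{proof}

\begin{thm} \label{thm:a}
Let $(X,v)$ be a pointed Kan diagrammatic set. Then $\simeq$ is an equivalence relation on $n$-loops, and $\phi$ induces a natural bijection $\pi_n(X,v) \to \pi_n(X_\Delta,v)$. For $n > 0$, the product on $\pi_n(X,v)$ is well defined, and this bijection is an isomorphism of groups.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:eqv} and~\ref{prop:compare}, $x \simeq x'$ if and only if $\phi(x) = \phi(x')$, and $\phi$ is surjective. It is natural because it is given by precomposition. This proves the first two claims.

Let $x,y$ be $n$-loops with $n > 0$, and let $z$ be any weak composite of $x \cp{n-1} y$, exhibited by an equivalence $h\colon x \cp{n-1} y \celto z$. The unit on $z$ is a dividend for $h$ along the output boundary. Dividing it by $h$ gives a composable diagram $z \celto x \cp{n-1} y$. By Proposition~\ref{prop:eqv} there is a cell $t$ of this type, and its shape is $\Phi^{n+1}$. By Lemma~\ref{lem:faces}, $c_{n+1};t$ has faces
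\[
(a_n;y,\; a_n;z,\; a_n;x,\; *,\ldots,*),
\]
so $\phi(z) = \phi(x)\phi(y)$ by \ref{K1}. Thus $[z]$ depends only on $[x]$ and $[y]$, and the product is the one transported from the group $\pi_n(X_\Delta,v)$.
\end{proof}

Together with \ref{K1}, this proves part (a) of the main theorem.

\section{Geometric realisation} \label{sec:realisation}

\subsection{Horns are contractible}

\begin{dfn}[Topology of posets] \label{par:posets}
For a poset $A$, let $|A|$ be the realisation of its nerve. Topological terms applied to $A$ refer to $|A|$. Closed subsets become subcomplexes, compatibly with unions and intersections. We use three facts: the first is the gluing property of CW pairs, and the others are \cite[1.3 and Proposition 1.6]{Qui78}.
\begin{enumerate}[label=(P\arabic*)]
\item If $A, B$ are closed subsets and $A \cap B \incl B$ is a homotopy equivalence, so is $A \incl A \cup B$. In particular, $A \cup B$ is contractible if $A$, $B$, and $A \cap B$ are. \label{P1}
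\item Order-preserving functions $f, g$ with $f \leq g$ are homotopic. \label{P2}
\item An order-preserving function $f\colon A \to B$ is a homotopy equivalence if all its \emph{fibres} $f^{-1}(\cl{b})$ are contractible. \label{P3}
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:molecule}
Every molecule is contractible.
\end{lem}
\begin{proof}
We use induction on the number of elements. An atom is a cone. Any other molecule is the union of two smaller molecules, whose intersection is a molecule by \S\ref{par:steiner}, and \ref{P1} applies.
\end{proof}

\begin{dfn} \label{par:r}
Let $M$ be a round molecule of dimension $n$. For $y \in \partial M$, take the least $j$ with $y \in \bd{j}{}M$. By roundness, $y \in \bd{j}{\alpha}M$ for exactly one $\alpha$, and we put $r(y) \eqdef \undl{j}^\alpha$. This defines an order-preserving function $r\colon \partial M \to \partial O^n$ whose fibre at $\undl{j}^\alpha$ is $\bd{j}{\alpha}M$. By Lemma~\ref{lem:molecule} and \ref{P3}, $r$ is a homotopy equivalence.
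\end{dfn}

\begin{lem} \label{lem:puncture}
Let $M$ be a molecule of dimension $n$, not necessarily round, and let $x \in M$ have dimension $n$. There is an order-preserving function $h\colon M \setminus \{x\} \to \partial O^n$ whose fibre at each $\undl{j}^\alpha$ is contractible and contains $\bd{j}{\alpha}M$.
\end{lem}
\begin{proof}
We use induction on the number of elements. If $M$ is an atom, then it is round and $M \setminus \{x\} = \partial M$, so we take $h \eqdef r$.

Otherwise $M = M_1 \cp{k} M_2$ with $M_1, M_2$ smaller, which forces $k < n$. So $x$ lies in only one of them. We assume that $x \in M_1$; the other case is symmetric, with $\undl{k}^-$ in place of $\undl{k}^+$. Take $h_1$ for $(M_1,x)$, and extend it to $h$ by sending all of $M_2 \setminus M_1$ to $\undl{k}^+$. The set $M_1 \cap M_2 = \bd{k}{+}M_1$ lies in the fibre of $h_1$ at $\undl{k}^+$, so $h$ is order-preserving.

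Let $F$ be the fibre of $h_1$ at $\undl{j}^\alpha$. If $\undl{k}^+ \not\leq \undl{j}^\alpha$, the fibre of $h$ is still $F$, and $\bd{j}{\alpha}M = \bd{j}{\alpha}M_1$ by \S\ref{par:steiner}. If $\undl{k}^+ \leq \undl{j}^\alpha$, the fibre of $h$ is $F \cup M_2$. It is contractible by \ref{P1} and Lemma~\ref{lem:molecule}, since $F \cap M_2 = \bd{k}{+}M_1$. It contains $\bd{j}{\alpha}M$, since $\bd{j}{\alpha}M \subseteq \bd{j}{\alpha}M_1 \cup M_2$ by \S\ref{par:steiner}.
\end{proof}

\begin{prop} \label{prop:horn}
Every horn is contractible.
\end{prop}
\begin{proof}
Let $\Lambda$ be the horn of $U$ that omits $x \in M \eqdef \bd{}{\alpha}U$, and let $N \eqdef \bd{}{-\alpha}U$. Since $U$ is round, so is $M$, and
\[
\Lambda = (M \setminus \{x\}) \cup N, \qquad (M \setminus \{x\}) \cap N = \partial M.
\]
The function $h$ of Lemma~\ref{lem:puncture} is a homotopy equivalence by \ref{P3}. Its fibres contain those of $r$, which means that $h|_{\partial M} \leq r$. So $h|_{\partial M}$ is a homotopy equivalence too, by \ref{P2} and \S\ref{par:r}. It follows that $\partial M \incl M \setminus \{x\}$ is a homotopy equivalence. By \ref{P1}, so is $N \incl \Lambda$, and $N$ is contractible by Lemma~\ref{lem:molecule}.
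\end{proof}

\subsection{Singular diagrammatic sets and coskeleta}

\begin{dfn}[Singular diagrammatic set]
For a space $Y$, let $SY(U)$ be the set of continuous maps $|U| \to Y$, where $U$ is regarded as a poset. By \S\ref{par:dgmset}, for closed $A \subseteq U$, morphisms $A \to SY$ are continuous maps $|A| \to Y$.
\end{dfn}

\begin{thm} \label{thm:b}
The diagrammatic set $SY$ is Kan, and there is a natural span of weak equivalences $Y \leftarrow |\Sing Y| \to RSY$.
\end{thm}
\begin{proof}
For a horn $\Lambda \subseteq U$, the space $|\Lambda|$ is a contractible subcomplex of the contractible complex $|U|$. It is therefore a retract, so $SY$ is Kan.

The nerve of the poset $\Delta^n$ is the barycentric subdivision of the $n$-simplex, naturally in $n$. Hence $(SY)_\Delta = \Ex \Sing Y$, and the span is given by \ref{K3}.
\end{proof}

\begin{dfn}[Coskeleta]
Restriction of presheaves to the atoms of dimension at most $n$ has a right adjoint. The induced monad is the \emph{coskeleton} $\coskel{n}$. Let $A$ be a closed subset of an atom. Maps do not raise dimension, so $A$ and $\skel{n}A$ have the same restriction, and $\skel{n}A$ is a colimit of atoms of dimension at most $n$. Therefore
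\begin{equation} \label{eq:cosk}
\Hom(A, \coskel{n}X) = \Hom(\skel{n}A, X).
\end{equation}
Restriction along $\skel{n-1}A \subseteq \skel{n}A \subseteq A$ gives a tower $\ldots \to \coskel{1}X \to \coskel{0}X$ under $X$, functorial in $X$.
\end{dfn}

\begin{thm} \label{thm:c}
Let $X$ be Kan. Then $\coskel{n+1}X$ is Kan, $\pi_m(\coskel{n+1}X,v)$ is trivial for $m > n$, and $X \to \coskel{n+1}X$ induces isomorphisms on $\pi_k$ for $k \leq n$.
\end{thm}
\begin{proof}
Let $\Lambda \subseteq U$ be a horn. By (\ref{eq:cosk}), we must extend morphisms into $X$ along $\skel{n+1}\Lambda \subseteq \skel{n+1}U$. If $\dim U > n+2$, the two are equal. Otherwise $\skel{n+1}\Lambda = \Lambda$, and we fill the horn in $X$ and restrict.

If $m > n$, then $\skel{n+1}\partial O^{m+1} = \skel{n+1}O^{m+1}$, so any two $m$-loops in $\coskel{n+1}X$ are joined by a cell. Finally, $X \to \coskel{n+1}X$ is bijective on cells of dimension at most $n+1$. By Proposition~\ref{prop:eqv}, these cells determine the set $\pi_k$ for $k \leq n$, and the induced bijection is a homomorphism for $k > 0$ by Theorem~\ref{thm:a}.
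\end{proof}

Theorems~\ref{thm:b} and~\ref{thm:c} are parts (b) and (c), so the main theorem is proved.

\end{document}
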